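\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\aaut}{\operatorname{AAut}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

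\begin{document}
\title[Almost automorphism groups of arbitrary trees]{Topological models for almost automorphism groups of arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finiteness properties of the almost automorphism groups of all locally finite trees, with arbitrary compact local structure. Such a group is of type $F_n$ if and only if the tree has finitely many types of subtrees away from a rigid part, and any $n$ or fewer periodic ends with finite orbit are attracting fixed points of a single element. This extends the $F_\infty$-theorem of Sauer and Thumann for Neretin groups to a classification in which every finiteness length occurs.
\end{abstract}

\maketitle

\section{Introduction}

The Neretin group $\calN_q$ consists of those homeomorphisms of the boundary of a regular tree that are pieced together from finitely many isomorphisms of subtrees. It belongs to a family $\calA^D_{qr}$ of totally disconnected locally compact groups, in which a permutation group $D$ prescribes the local action of these isomorphisms. Le Boudec proved that the groups $\calA^D_{qr}$ are compactly presented~\cite{boudec}, and Sauer and Thumann proved that they are of type $F_\infty$~\cite{st}.

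The construction makes sense for every locally finite tree and for far more general prescriptions. We decide, for every $n$, which of the resulting groups are of type~$F_n$.

\begin{defn}[\cite{st,ccc}]
A \emph{topological model} of a totally disconnected locally compact group $G$ is a contractible $G$-CW-complex with compact open stabilizers. The group is of \emph{type $F_n$} if some topological model has finitely many orbits of cells of dimension at most $n$. It is of \emph{type $F_\infty$} if one model has this property for all $n$.
\end{defn}

Let $T$ be a locally finite rooted tree without leaves. A \emph{ball} in the space of ends $\partial T$ is the set of ends below a vertex. A \emph{compact similarity structure} $S$ specifies which maps between balls are admissible (Definition~\ref{defn: structure}). These maps are called \emph{similarities}, and two balls have the same \emph{type} if there is a similarity between them. The homeomorphisms of $\partial T$ that are locally similarities form a totally disconnected locally compact group $\calA(S)$. If all isomorphisms of rooted subtrees are admissible, this is the almost automorphism group $\aaut(T)$. Further examples are the groups $\calA^D_{qr}$, Lederle's coloured Neretin groups~\cite{lederle}, the stabilizers in $\calN_q$ of arbitrary closed sets of ends, and the discrete groups of local similarities of Hughes~\cite{hughes}; see Remark~\ref{rem: examples}.

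\begin{defn}\label{defn: notions}
Let $G=\calA(S)$.
\begin{itemize}
\item A ball is \emph{rigid} if every element of $G$ maps it onto itself by a similarity.
\item The structure $S$ is \emph{essentially finite} if $\partial T$ is a finite disjoint union of balls, each of which is rigid or contains only finitely many types of balls.
\item An end is \emph{periodic} if it is fixed by a similarity from a ball onto a proper subball. It is \emph{exceptional} if it is periodic and its $G$-orbit is finite.
\item An element $g\in G$ \emph{attracts} at an end $\xi$ if $g\xi=\xi$ and $gB\subsetneq B$ for all sufficiently small balls $B$ around $\xi$.
\end{itemize}
\end{defn}

Here is our main result. Its proof is completed in Subsection~\ref{subsec: conclusion}.

\begin{theorem}\label{thm: main}
Let $S$ be a compact similarity structure on a locally finite tree, let $G=\calA(S)$, and let $n\geq 1$. The following are equivalent.
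\begin{enumerate}
\item $G$ is of type $F_n$.
\item $G$ is of type $FP_n$ over $\bbQ$.
\item $S$ is essentially finite, and for every set of at most $n$ exceptional ends some element of $G$ attracts at all of them.
\end{enumerate}
Moreover, $G$ is of type $F_\infty$ if and only if $S$ is essentially finite and some element of $G$ attracts at all exceptional ends.
\end{theorem}

For $\calA^D_{qr}$ there is a single type of balls and no exceptional end, so we recover the theorem of Sauer and Thumann. The criterion also applies to coabelian subgroups.

\begin{theorem}\label{thm: subgroups}
Let $S$ be essentially finite. Then there are only finitely many exceptional ends. Let $G^0$ be their pointwise stabilizer in $\calA(S)$, and let $H\leq G^0$ be a closed subgroup containing $[G^0,G^0]$. For $n\geq1$ the following are equivalent: $H$ is of type $F_n$; $H$ is of type $FP_n$ over $\bbQ$; for every set of at most $n$ exceptional ends some element of $H$ attracts at all of them.
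\end{theorem}

\begin{remark}
For $\aaut(T)$ condition (3) can be read off from the tree. In the definition of essential finiteness one may then replace ``is rigid'' by ``has only subballs that are unique of their type'' (Lemma~\ref{lem: rigid}). For any essentially finite $S$, the existence of attracting elements amounts to a finite system of linear equations and inequalities (Proposition~\ref{prop: action}).
\end{remark}

The following consequences are derived in Subsection~\ref{subsec: corollaries}.

\begin{cor}\label{cor: minimal}
If $G=\calA(S)$ is compactly generated and has no finite orbit in $\partial T$, then $G$ and $\overline{[G,G]}$ are of type $F_\infty$. If $G$ is non-compact and acts minimally on $\partial T$, then it is compactly generated if and only if there are finitely many types of balls.
\end{cor}

\begin{cor}\label{cor: tits}
Let $T$ be an infinite, locally finite, unrooted tree without leaves and isolated ends. Let $L\leq\aut(T)$ be a closed subgroup with Tits' independence property, and let $\calF(L)$ be the topological full group of its action on $\partial T$.
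\begin{enumerate}
\item If $L$ acts cocompactly on $T$, then $\calF(L)$ and $\aaut(T)$ are of type $F_\infty$.
\item If $L$ preserves no proper subtree and $\calF(L)$ is compactly generated, then $L$ acts cocompactly on $T$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor: lengths}
For every $n\geq1$ there is a locally finite tree $T$ whose boundary is a Cantor set, such that $\aaut(T)$ is non-discrete and of type $F_{n-1}$, but not of type $FP_n$ over $\bbQ$.
\end{cor}

\begin{remark}
By Corollary~\ref{cor: tits}, all coloured Neretin groups are of type $F_\infty$. Lederle proved that they are compactly generated, and asked whether this holds for $\calF(L)$ whenever $L$ acts minimally on $T$ and has the independence property~\cite[Question~1.3]{lederle}. For closed $L$ the answer is positive precisely in the cocompact case. It is negative, for instance, for the commutator subgroup of a free group of rank two, acting on the Cayley tree of the free group.
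\end{remark}

\begin{remark}
Several discrete cases of Theorem~\ref{thm: main} are known. Brown proved that the Higman--Thompson groups are of type $F_\infty$ and that the Houghton group on $n$ rays is of type $F_{n-1}$ but not $FP_n$~\cite{brown}. The latter has $n$ exceptional ends, and no element attracts at all of them. Theorem~\ref{thm: subgroups} for Houghton groups follows from Zaremsky's computation of their $\Sigma$-invariants~\cite{zaremsky}. Type $F_\infty$ was proved by Farley and Hughes for finite similarity structures that have finitely many types and are rich in simple contractions~\cite{fh}, by Matui for irreducible shifts of finite type~\cite{matui}, and by Audino, Aydel and Farley for the group $QV$~\cite{aaf}. In the non-discrete setting, Genevois, Lonjou and Urech gave a cubical proof that Neretin groups are of type $F_\infty$~\cite{glu}, and Bonn and Sauer transfer finiteness properties from discrete groups to their Schlichting completions~\cite{bs}.
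\end{remark}

\begin{remark}
We require the similarities from a ball to itself to form a compact group. This cannot be dropped. R\"over--Nekrashevych groups have one type and no exceptional end, yet as discrete groups they realize all finiteness lengths~\cite{swz}.
\end{remark}

We use the cube complex of Stein and Farley~\cite{stein,farley}, with the vertex set of~\cite{fh}. Counting the splittings of each type maps this complex to a Euclidean space. The usual filtration by the number of balls runs into vertices at which some type is scarce, and there one has no control over the links. We restrict the complex to a convex region in which such types are plentiful, and use a strictly convex Morse function that blows up at the boundary of the region. The same argument yields the positive and the negative half of the theorem. Convex height functions are familiar from work on arithmetic groups~\cite{bkw}, and the linear condition that emerges is the tameness condition of Bieri and Groves~\cite{bg}.

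\section{Tools from equivariant topology}

\subsection{Finiteness conditions}

In this section, groups are totally disconnected and locally compact. Following~\cite{st}, a $G$-CW-complex is \emph{proper smooth} if its stabilizers are compact and open, and \emph{finite} if it has finitely many orbits of cells. A space is $(-1)$-connected if it is non-empty.

A $\bbQ G$-module is \emph{discrete} if its elements have open stabilizers. The group $G$ is of \emph{type $FP_n$ over $\bbQ$} if, in the category of discrete modules, $\bbQ$ has a projective resolution that is finitely generated in degrees at most $n$. The modules $\bbQ[G/K]$ with $K$ compact and open are projective, so type $F_n$ implies type $FP_n$. Type $FP_1$ is equivalent to compact generation. For these facts see~\cite{cw}.

Castellano and Corob Cook proved that types $F_n$ and $FP_n$ are quasi-isometry invariants of compactly generated groups~\cite[Section~5]{ccc}. A continuous proper homomorphism with cocompact image preserves and reflects compact generation, and between compactly generated groups it is a quasi-isometry~\cite{ch}. We use their theorem in the resulting form.

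\begin{prop}[\cite{ccc}]\label{prop: qi}
Let $H\to H'$ be a continuous proper homomorphism with cocompact image, and let $n\geq 1$. Then $H$ is of type $F_n$ if and only if $H'$ is. The same holds for type $FP_n$ over $\bbQ$.
\end{prop}

\begin{lemma}\label{lem: schanuel}
Let $G$ be of type $FP_m$ over $\bbQ$, where $m\geq1$, and let $Y$ be an $(m-2)$-connected finite proper smooth $G$-CW-complex. Then $\widetilde H_{m-1}(Y;\bbQ)$ is a finitely generated $\bbQ G$-module.
\end{lemma}

\begin{proof}
The sequence $C_{m-1}(Y;\bbQ)\to\dots\to C_0(Y;\bbQ)\to\bbQ\to0$ is a partial resolution by finitely generated projectives. By Schanuel's lemma, the module of reduced $(m-1)$-cycles is finitely generated.
\end{proof}

\subsection{Assembling topological models}

The next lemma is standard for discrete groups; compare~\cite{ccc} for the general case. We include a proof.

\begin{lemma}\label{lem: models}\leavevmode
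\begin{enumerate}
\item If there is an $(n-1)$-connected finite proper smooth $G$-CW-complex, then $G$ is of type $F_n$.
\item If $G$ is of type $F_n$ for all $n$, then it is of type $F_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of a cellular map from $S^k$ to a proper smooth complex is fixed pointwise by some compact open subgroup $K$. We can therefore kill it by attaching $G/K\times D^{k+1}$. Doing this for $k=n,n+1,\dots$ proves (1).

For (2) we build the model one skeleton at a time, starting from a simply connected finite $2$-complex. Let $Y$ be a finite proper smooth complex that is $n$-dimensional and $(n-1)$-connected, with $n\geq2$. It suffices to show that $\pi_n(Y)=H_n(Y;\bbZ)$ is finitely generated over $\bbZ G$. Let $Y'$ be an $n$-connected finite proper smooth complex.

For each cell $e$ of $Y$ or $Y'$, choose $g_e\in G$ carrying $e$ to a fixed representative of its orbit. Call a linear map $\phi$ between integral chain groups \emph{bounded} if all chains $g_e\phi(e)$ are supported on one finite set of cells. Boundary operators are bounded. Since stabilizers are compact and open, sums and composites of bounded maps are bounded. In a degree where reduced homology vanishes, all cycles supported on a finite set of cells bound within another finite set of cells. The usual induction thus gives bounded augmentation preserving chain maps $\phi\colon C_*(Y)\to C_*(Y')$ and $\psi\colon C_{\leq n}(Y')\to C_*(Y)$, and a bounded homotopy $\eta$ with $\id-\psi\phi=\partial\eta+\eta\partial$ in degrees below $n$.

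If $z$ is an $n$-cycle of $Y$, write $\phi z=\partial c$. Then
\[z=(\id-\psi\phi-\eta\partial)z+\psi\partial c.\]
Both operators on the right are bounded and send cells to cycles. Hence $H_n(Y;\bbZ)$ is generated over $\bbZ G$ by the cycles supported on one finite set of cells.
\end{proof}

\section{Cube complexes and Morse theory}

We identify a poset with its order complex, and recall that order preserving maps $\phi\leq\psi$ are homotopic. We use the Morse lemma in the following form (cf.~\cite{bb} and~\cite[Section~3]{st}). Suppose that the elements of a poset have heights in a well-ordered set, and that distinct comparable elements have distinct heights. The \emph{descending link} of an element consists of the comparable elements of smaller height. If the descending links of all elements outside a sublevel set are $(n-1)$-connected, then the poset is $n$-connected relative to that sublevel set.

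Let $X$ be a cube complex whose cubes are embedded and whose links are simplicial complexes. The simplices of the link $\lk(\sigma)$ of a cube $\sigma$ are the cubes that strictly contain $\sigma$. Let $W$ be a finite-dimensional Euclidean space, and let $h\colon X\to W$ be affine on cubes. For $Q\subset W$ we define
\[\calX(Q)=\{\sigma\mid \sigma\text{ is a closed cube of $X$ with }h(\sigma)\cap Q\neq\emptyset\},\]
ordered by inclusion. For a point $o$ we write $\calX(o)=\calX(\{o\})$.

\begin{lemma}\label{lem: mccord}
If $Q$ is open and convex, then $\calX(Q)$ is weakly homotopy equivalent to $h^{-1}(Q)$.
\end{lemma}

\begin{proof}
Give the set $\calX(Q)$ the topology with basis $U_\sigma=\{\tau\mid\tau\supset\sigma\}$. These sets are contractible, and the resulting space is weakly equivalent to the order complex~\cite{mccord}. Send each point of $h^{-1}(Q)$ to the smallest cube containing it. The preimage of $U_\sigma$ is the intersection of $h^{-1}(Q)$ with the open star of $\sigma$. It is open. Since $Q$ is open, it contains an interior point of $\sigma$, and since $Q$ is convex, it contracts to this point along straight segments. By~\cite[Theorem~6]{mccord}, a continuous map that is a weak equivalence over each member of a basis is a weak equivalence.
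\end{proof}

A vertex of $\lk(\sigma)$ is a cube $\sigma\times[0,1]$ with $\sigma=\sigma\times\{0\}$. Its \emph{direction} is the vector $h(y,1)-h(y,0)$, which does not depend on $y\in\sigma$. For $\lambda\in W^*$, let $\lk_\lambda(\sigma)$ be the full subcomplex of $\lk(\sigma)$ spanned by the vertices on whose direction $\lambda$ is negative.

\begin{prop}\label{prop: morse}
Let $Q\subset W$ be an intersection of finitely many open affine half-spaces, let $o\in Q$, and let $n\geq0$. Assume the following.
\begin{enumerate}
\item Each bounded subset of $W$ meets only finitely many distinct polytopes $h(\sigma)$.
\item If $\sigma\in\calX(Q)$ has dimension at most $n+\dim W$ and $\lambda\in W^*\setminus\{0\}$ is constant on $h(\sigma)$, then $\lk_\lambda(\sigma)$ is $(n-1)$-connected.
\end{enumerate}
Then the pair $(\calX(Q),\calX(o))$ is $n$-connected.
\end{prop}

\begin{proof}
Write $Q=\{\ell_1>0,\dots,\ell_k>0\}$ with affine functions $\ell_i$. Let $f\colon Q\to[0,\infty)$ be the function $|w|^2+\sum_i1/\ell_i(w)$ minus its first order Taylor polynomial at $o$. It is smooth and strictly convex, and its sublevel sets are compact. The point $o$ is its only zero and its only critical point. For $\sigma\in\calX(Q)$, let $w_\sigma$ be the unique point at which $f$ is minimal on $h(\sigma)\cap Q$. We give $\sigma$ the height $(f(w_\sigma),\dim\sigma)$, ordered lexicographically. By (1) the heights are well-ordered, and $\calX(o)$ is a sublevel set.

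Let $\sigma\in\calX(Q)\setminus\calX(o)$. Its descending link is the join $\calD_-*\calD_+$, where
\[\calD_-=\{\rho\subsetneq\sigma\mid w_\sigma\in h(\rho)\},\qquad
\calD_+=\{\tau\supsetneq\sigma\mid f(w_\tau)<f(w_\sigma)\}.\]
It suffices to show that one factor is $(n-1)$-connected. Consider the convex polytope $C=\sigma\cap h^{-1}(w_\sigma)$.

\emph{Case 1: $C$ misses the interior of $\sigma$.} Then $C$ lies in a proper face $\rho_0$, and the relations $\rho\supset\rho\cap\rho_0\subset\rho_0$ contract $\calD_-$.

\emph{Case 2: $C$ meets the interior of $\sigma$, and $\dim\sigma>n+\dim W$.} Then $\dim C\geq n+1$. Replacing $\rho\in\calD_-$ by the smallest face of $\sigma$ containing $\rho\cap C$ deforms $\calD_-$ onto a copy of the poset of proper non-empty faces of $C$. Thus $\calD_-$ is homotopy equivalent to a sphere of dimension at least $n$.

\emph{Case 3: $C$ meets the interior of $\sigma$, and $\dim\sigma\leq n+\dim W$.} Let $\lambda\neq0$ be the differential of $f$ at $w_\sigma$. Since $f\circ h|_\sigma$ has a minimum at an interior point, $\lambda$ is constant on $h(\sigma)$. Let $\tau$ be a simplex of $\lk(\sigma)$ whose vertices have directions $v_1,\dots,v_j$. Then $h(\tau)=h(\sigma)+\sum_i[0,1]v_i$. If some $\lambda(v_i)$ is negative, then $f(w_\sigma+\varepsilon v_i)<f(w_\sigma)$ for small $\varepsilon>0$. Otherwise convexity gives $f\geq f(w_\sigma)$ on $h(\tau)\cap Q$. So $\calD_+$ consists of the simplices with at least one vertex in $\lk_\lambda(\sigma)$. Discarding the other vertices deforms $\calD_+$ onto the face poset of $\lk_\lambda(\sigma)$, which is $(n-1)$-connected by~(2).
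\end{proof}

To verify hypothesis (2) we use the following lemma. It is in the spirit of the criterion of Belk and Forrest for grounded complexes~\cite{bf}, but gives the exact degree of connectivity that we need.

\begin{lemma}\label{lem: flag}
Let $\Delta$ be a flag complex and let $V_1,\dots,V_m$ be pairwise disjoint sets of vertices, where $m\geq1$. Suppose that, for each $i$, every set of at most $m^2$ vertices outside $V_i$ has a common neighbour in $V_i$. Then $\Delta$ is $(m-2)$-connected.
\end{lemma}

\begin{proof}
The hypothesis for the empty set says that each $V_i$ is non-empty, which settles $m=1$. Let $m\geq2$, and let $\Delta'$ be the union of the closed stars of the vertices in $V_m$. It contains the $(m-1)$-skeleton of $\Delta$, so it suffices to treat $\Delta'$.

Let $2\leq j\leq m$. An intersection of $j$ of these stars is a full subcomplex. Since $(m-1)^2+j\leq m^2$, it satisfies the hypothesis for $m-1$ with respect to its intersections with $V_1,\dots,V_{m-1}$. By induction it is $(m-3)$-connected, and in particular non-empty. Hence the nerve of the covering by stars contains the $(m-1)$-skeleton of the simplex on $V_m$, and so is $(m-2)$-connected. Moreover, for every $j\geq1$ the non-empty $j$-fold intersections are $(m-1-j)$-connected. By the nerve theorem~\cite[Theorem~10.6]{bjorner}, these two facts imply that $\Delta'$ is $(m-2)$-connected.
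\end{proof}

\section{Almost automorphism groups of arbitrary trees}

\subsection{Review of similarity structures}

It is convenient to let $T$ be a finite disjoint union of locally finite rooted trees without leaves. We write $Z=\partial T$. Two balls in $Z$ are nested or disjoint. A ball with more than one point is the union of its maximal proper subballs, called its \emph{children}, of which there are at least two. The \emph{depth} of a ball is the number of balls strictly containing it. A \emph{partition} is a finite partition of $Z$ into balls.

The following definition adapts the finite similarity structures of Hughes~\cite{hughes} to the locally compact setting.

\begin{defn}\label{defn: structure}
A \emph{compact similarity structure} $S$ assigns to each pair of balls $B,B'$ a possibly empty set $S(B,B')$ of bijections $B\to B'$, each of which induces a bijection between the subballs of $B$ and of $B'$. These \emph{similarities} are subject to three axioms.
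\begin{enumerate}
\item[(S1)] Identities are similarities, and so are inverses, composites and restrictions to subballs of similarities.
\item[(S2)] The group $K_B=S(B,B)$ is closed in the profinite group of all bijections of $B$ that permute its subballs.
\item[(S3)] If $B$ has children $B_1,\dots,B_k$, then $K_B$ contains a subgroup of finite index of $K_{B_1}\times\dots\times K_{B_k}$.
\end{enumerate}
The group $G=\calA(S)$ consists of the homeomorphisms of $Z$ that restrict to a similarity on each ball of some partition.
\end{defn}

We regard $K_B$ as a subgroup of $G$, acting trivially outside $B$. In (S3), the intersection of $K_B$ and $\prod_iK_{B_i}$ is open in both. Hence any two of the compact groups $K_\calC=\prod_{B\in\calC}K_B$, where $\calC$ is a partition, intersect in an open subgroup of both. For $g\in G$ and sufficiently fine $\calC$ we have $gK_\calC g^{-1}=K_{g\calC}$. So $G$ has a unique group topology for which the inclusions $K_\calC\to G$ are continuous and open.

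\begin{remark}\label{rem: examples}
The following groups are of the form $\calA(S)$.
\begin{itemize}
\item The group $\aaut(T)$, viewed as a group of homeomorphisms of $Z$. The similarities are the boundary maps of all isomorphisms between subtrees below vertices. Taking only the $D$-admissible ones on $r$ copies of the rooted $q$-regular tree gives $\calA^D_{qr}$.
\item Every closed subgroup $G\leq\aaut(T)$ that is \emph{full}, i.e.~contains each homeomorphism that locally agrees with elements of $G$. Take those isomorphisms that locally agree with elements of $G$. An example is the stabilizer of any closed subset of $Z$.
\item The groups of Hughes, for which all $K_B$ are finite.
\item The group $\calF(L)$ of Corollary~\ref{cor: tits}. Cut the tree along an edge into two rooted trees, and let $S(B,B')=\{g|_B\mid g\in L,\ gB=B'\}$. Then $K_B$ is the image of the compact stabilizer of an oriented edge, which gives (S2). The independence property gives $K_B\leq L$, hence (S3). The topology is the one of~\cite{lederle}, in which $L$ is open.
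\end{itemize}
\end{remark}

The \emph{swap} along a similarity $s\colon B\to B'$ of disjoint balls is the element of $G$ that is $s$ on $B$, is $s^{-1}$ on $B'$, and is the identity elsewhere.

\begin{remark}\label{rem: swap}
Let $s\colon B\to B'$ be a similarity of disjoint balls, and let $B_1$ be a child of $B$. The swap along $s|_{B_1}$ maps $B$ to a set that meets $B$ but is not nested with it. This set is not a ball.
\end{remark}

\begin{lemma}\label{lem: rigid}
Let $B_0$ be a rigid ball. Every subball of $B_0$ with more than one point is the only ball of its type. In particular, $B_0$ contains no periodic end. If there are only finitely many types of one-point balls, as for $\aaut(T)$, then $B_0$ is a finite disjoint union of one-point balls and of balls all of whose subballs are unique of their type. Conversely, every ball of the latter kind is rigid.
\end{lemma}

\begin{proof}
Elements of $G$ map subballs of $B_0$ to balls of the same depth. Let $B\subset B_0$ have more than one point, and let $s\colon B\to B'\neq B$ be a similarity. By Remark~\ref{rem: swap}, $B$ and $B'$ are nested. Replacing $s$ by $s^{-1}|_B$ if necessary, we may assume $B'\subsetneq B$. Choose a child $B_1$ of $B$ disjoint from $B'$. The swap along $s|_{B_1}$ changes the depth of $B_1$, a contradiction.

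Two one-point balls of the same type are exchanged by a swap. If they lie in $B_0$, they therefore have the same depth. So $B_0$ contains only finitely many of each type, which gives the decomposition. Finally, a ball all of whose subballs are unique of their type is fixed pointwise by $G$.
\end{proof}

\subsection{Reduction to finitely many types}

\begin{prop}\label{prop: generation}
If $G=\calA(S)$ is compactly generated, then $S$ is essentially finite.
\end{prop}

\begin{proof}
For a finite set $I$ of types, let $\calB_I$ be the set of balls $B$ such that every ball strictly containing $B$ has its type in $I$. Only finitely many types occur in $\calB_I$. Let $G_I$ be the set of elements that map some partition contained in $\calB_I$ onto another such partition by similarities. A similarity between two members of $\calB_I$ preserves membership of subballs in $\calB_I$. Passing to common refinements, we see that $G_I$ is a subgroup. It is open, since it contains $K_\calC$ for the partition $\calC$ into maximal balls. The directed union of the $G_I$ is $G$. Compact generation thus gives $G=G_I$ for some~$I$.

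Let $\calL$ be the set of balls in $\calB_I$ that have more than one point and whose type is not in $I$. They are minimal in $\calB_I$. So they are pairwise disjoint, and $G=G_I$ permutes them by similarities. By Remark~\ref{rem: swap}, no two of them have the same type. Hence $\calL$ is finite and its members are rigid.

If a ball $B$ is not in $\calB_I$, then the largest ball that strictly contains $B$ and has type outside $I$ belongs to $\calL$. Thus all balls disjoint from $\bigcup\calL$ lie in $\calB_I$. Any partition that includes $\calL$ now shows that $S$ is essentially finite.
\end{proof}

We denote the set of exceptional ends by $\Xi$, and its pointwise stabilizer by $G^0$.

\begin{defn}
A type is \emph{abundant} if there are infinitely many pairwise disjoint balls of this type. A compact similarity structure is \emph{reduced} if
\begin{itemize}
\item there are finitely many types;
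\item every ball with more than one point has a child of its own type;
\item for each $\xi\in\Xi$ the balls containing $\xi$ form exactly one type, and all other types are abundant.
\end{itemize}
\end{defn}

Note that subballs of a ball of abundant type have abundant type.

\begin{prop}\label{prop: reduction}
Let $S$ be essentially finite. Then $\Xi$ is finite and $G$-invariant, and $G^0=\calA(S')\times K$ with $K$ compact and $S'$ reduced. Here $S'$ lives on a possibly empty clopen subset of $Z$, its balls are among the balls of $Z$, and its set of exceptional ends is $\Xi$.
\end{prop}

\begin{proof}
We modify the structure in four steps.

First remove the rigid balls of a partition as in Definition~\ref{defn: notions}, and keep only the other balls of this partition and their subballs. This splits off a compact direct factor of $G$ and leaves finitely many types. No periodic end is lost, by Lemma~\ref{lem: rigid}.

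Second, delete the finitely many balls whose type occurs only finitely often. If a type occurs infinitely often, so do the types of its children. Thus we are left with the balls of a forest, whose boundary omits a finite invariant set of isolated ends. This splits off a finite direct factor.

Third, suppose that the balls of some type $a$ have children, but none of type $a$. Delete all balls of type $a$ from the family of balls. Each deleted ball is the union of its children, which remain. So the remaining balls are those of a locally finite forest with the same boundary. The similarities between them satisfy (S1)--(S3) and define the same topological group. The number of types has dropped. After finitely many repetitions, every ball with more than one point has a child of its own type, and every type still occurs infinitely often.

We now identify $\Xi$. If a ball of type $a$ has two distinct children of types $a$ and $b$, where $a=b$ is allowed, then iteration shows that $b$ is abundant. Let $b$ be a type that is not abundant. Then each ball of type $b$ is maximal, or is the only child of type $b$ of a ball of type $b$. So the balls of non-abundant types form finitely many infinite descending chains, each starting at a maximal ball. The ends determined by these chains are periodic, and they form a finite invariant set.

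Any other end $\eta$ lies in a ball of abundant type, so it has infinitely many images $s(\eta)\neq\eta$ under similarities $s$. Each of them is in the orbit of $\eta$, as we see from the swap along the restriction of $s$ to a small ball around $\eta$. Therefore $\Xi$ is precisely the set of ends of the chains.

Fourth, discard the similarities between balls of different chains. A similarity between two balls of one chain preserves that chain, so the axioms persist. This replaces the group by the pointwise stabilizer of $\Xi$, and the resulting structure is reduced.
\end{proof}

An element fixing $\xi\in\Xi$ eventually shifts the sequence of balls around $\xi$ by a constant amount. So the notion of attracting at $\xi$ is the same for $S$ and for $S'$.

\subsection{Cube complexes for reduced structures}\label{subsec: complex}

In Subsections~\ref{subsec: complex}--\ref{subsec: links} we assume that $S$ is reduced and that $Z\neq\emptyset$. Then $G=G^0$. Let $A$ be the set of types, and let $E\subset A$ be the set of types of balls with more than one point. We regard $\Xi$ as a subset of $E$. Let $d$ be the largest number of children of a ball. Define a linear map
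\[\delta\colon\bbR^E\to\bbR^A,\qquad \delta(e_a)=\sum_{B'\text{ child of }B}e_{\operatorname{type}(B')}-e_a,\]
where $B$ is any ball of type $a$. Each vector $\delta(e_a)$ is non-zero, non-negative, and supported on the abundant types.

\begin{defn}\leavevmode
\begin{itemize}
\item A \emph{piece} is a class $[\varphi,B]$, where $B$ is a ball and $\varphi\colon B\to Z$ is injective and locally a similarity. Here $(\varphi,B)$ is identified with $(\varphi\circ s,B')$ for $s\in S(B',B)$. Its \emph{type} is the type of $B$, and its \emph{children} are the pieces $[\varphi|_{B'},B']$ for the children $B'$ of $B$.
\item A \emph{vertex} is a finite set of pieces whose images are disjoint and cover $Z$.
\item To \emph{split} a piece with type in $E$ is to replace it by its children. We write $x\leq y$ if the vertex $y$ arises from $x$ by a sequence of splittings.
\item Let $x$ be a vertex and let $J\subset x$ consist of pieces with types in $E$. The vertices obtained by splitting the subsets of $J$ span a \emph{cube} $(x,J)\cong[0,1]^J$.
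\end{itemize}
These cubes form a cube complex $X$. The group $G$ acts on it by $g[\varphi,B]=[g\circ\varphi,B]$.
\end{defn}

Via inclusion maps, balls are pieces and partitions are vertices. Repeatedly splitting all pieces of a vertex eventually produces a partition that refines any given one. In particular, $X$ is connected.

Let $\nu(x)\in\bbN^A$ count the pieces of each type in a vertex $x$. Splitting a piece of type $a$ adds $\delta(e_a)$ to $\nu$. So $\nu$ extends to a $G$-invariant map $X\to\bbR^A$ that is affine on cubes, and every vertex $x$ has exactly one piece $p_\xi(x)$ of each type $\xi\in\Xi$. Since $\nu$ does not decrease under splitting, all sufficiently fine partitions have as many balls of each abundant type as we like.

\begin{prop}\label{prop: contractible}
For every $R\in\bbR$ the space
\[X_R=\{y\in X\mid\nu_b(y)>R\text{ for all abundant }b\}\]
is weakly contractible. In particular, $X$ is contractible.
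\end{prop}

\begin{proof}
For a vertex $x$, let $X_{\geq x}$ be the union of the cubes $(x',J)$ with $x'\geq x$. Consider the descendants of the pieces of $x$, counting the pieces of $x$ as generation $0$. A point of $X_{\geq x}$ is a finitely supported function $u$ from the descendants with types in $E$ to $[0,1]$, which can be positive on a child only if it is $1$ on the parent. Let $\langle t\rangle$ denote the point of $[0,1]$ closest to $t\in\bbR$. Replace $u(p)$ by $\min(u(p),\langle t-k\rangle)$ for $p$ of generation $k$, and let $t$ decrease from a large value to $0$. This contracts any compact subset of $X_{\geq x}$ within $X_{\geq x}$.

A point $y$ of a cube $(x,J)$ is a function $u\colon x\to[0,1]$ supported on $J$. For $t\geq0$, let $\Phi_t(y)\in X_{\geq x}$ take the value $\langle u(p)+t-k\rangle$ on the descendants of generation $k$ of $p\in x$. This formula is compatible with passing to faces. So it defines a homotopy $\Phi$ of $X$ with $\Phi_0=\id$, along which no coordinate of $\nu$ decreases.

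Choose a partition $\calC\in X_R$. Then $X_{\geq\calC}\subset X_R$. The homotopy $\Phi$ moves any compact subset of $X_R$ into $X_{\geq\calC}$ without leaving $X_R$, and there it can be contracted.
\end{proof}

\subsection{Properties of the action}

Fix a partition $x_0$ with at least four balls of each abundant type. Opposite edges of a square split the same piece, and $X$ is simply connected. So there is a unique map $\beta\colon X\to\bbR^E$ that is affine on cubes, vanishes at $x_0$, and increases by $e_a$ when a piece of type $a$ is split. It satisfies
\begin{equation}\label{eq: nu}
\nu=\nu(x_0)+\delta\circ\beta.
\end{equation}
The difference $\chi(g)=\beta(gy)-\beta(y)$ does not depend on $y\in X$, and defines a homomorphism $\chi=(\chi_a)_{a\in E}\colon G\to\bbZ^E$. Let $N$ be its kernel.

\begin{prop}\label{prop: action}\leavevmode
\begin{enumerate}
\item Stabilizers of cubes are compact and open. They lie in $N$, so $N$ is open.
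\item Vertices with the same value of $\beta$ lie in the same $N$-orbit.
\item $\chi(G)=\bbZ^E\cap\ker\delta$.
\item An element $g$ attracts at $\xi\in\Xi$ if and only if $\chi_\xi(g)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The elements that fix every piece of a vertex $x=\{[\varphi_i,B_i]\}$ form the group $\prod_i\varphi_iK_{B_i}\varphi_i^{-1}$. Let $\calC\geq x$ be a partition. By repeated use of (S3), this group has a subgroup of finite index that is open in $K_\calC$. Hence it is compact and open. It has finite index in the stabilizer of each cube $(x,J)$, and this stabilizer fixes $x$.

(2) If $\nu(x)=\nu(x')$, we may write $x=\{[\varphi_i,B_i]\}$ and $x'=\{[\varphi_i',B_i]\}$. The maps $\varphi_i'\circ\varphi_i^{-1}$ assemble to an element $g$ with $gx=x'$, so $\chi(g)=\beta(x')-\beta(x)$. By~\eqref{eq: nu} this applies when $\beta(x)=\beta(x')$.

(3) As $\nu$ is invariant, $\chi(G)\subset\ker\delta$. Every vertex above $x_0$ contains all types, so every vector in $\bbN^E$ is the value of $\beta$ at a vertex. Write a given vector of $\bbZ^E\cap\ker\delta$ as $\beta(x')-\beta(x)$ and argue as in (2).

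(4) For a partition $\calC$, the number $\beta_\xi(\calC)$ is, up to an additive constant, the depth of the ball of $\calC$ containing $\xi$. So $g$ increases the depth of small balls around $\xi$ by $\chi_\xi(g)$.
\end{proof}

The next proposition is needed only to treat proper subgroups in Theorem~\ref{thm: subgroups}.

\begin{prop}\label{prop: commutator}
The image of $N$ under $\pi\colon G\to G/\overline{[G,G]}$ is compact.
\end{prop}

\begin{proof}
In this proof all partitions refine $x_0$. Let $O_\calC$ be the stabilizer of the vertex $\calC$. It is generated by the groups $K_B$ with $B\in\calC$ and by the swaps between balls of $\calC$. Let $N_0\leq N$ be generated by all the $O_\calC$. We first show that $N_0=N$.

The group $O_\calC$ is transitive on the balls of $\calC$ of a given type. By induction, the $N_0$-orbit of a partition depends only on the sequence of types that are split to reach it from $x_0$. Two successive splittings of different types can be performed on two balls of one partition, and then they commute. So the orbit of $\calC$ depends only on $\beta(\calC)$. Given $g\in N$, choose $\calC$ so fine that $g\calC$ is again a partition. Then $g\in N_0O_\calC=N_0$.

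Consider an element of $O_\calC$ supported on one or two balls of $\calC$ of the same abundant type. The partition $x_0$ has two balls of that type that are disjoint from them. Swaps therefore conjugate the element into $O_{x_0}$. It follows that the abelian group $M=\pi(N)/\pi(O_{x_0})$ is generated by the images of the groups $K_B$, where $B$ contains an exceptional end and lies in a ball of $x_0$.

Fix $\xi\in\Xi$. Let $B_0\supsetneq B_1\supsetneq\dots$ be the balls around $\xi$, starting with $B_0\in x_0$, and let $M_k$ be the image of $K_{B_k}$ in $M$. An element of $K_{B_k}$ is the product of an element of $K_{B_{k+1}}$ and an element permuting the children of abundant type by similarities. Hence $M_k\subset M_{k+1}$. Let $U_k\leq K_{B_k}$ be the subgroup preserving each of the balls at most $l$ generations below $B_k$. By (S3) we can choose $l$ so that $U_1\subset K_{B_0}$, and then $U_1\subset U_0$. Conjugating by a similarity $B_0\to B_k$ gives $U_{k+1}\subset U_k$. Thus $U_k\subset O_{x_0}$, and
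\[|M_k|\leq[K_{B_k}:U_k]=[K_{B_0}:U_0].\]
So $\bigcup_kM_k$ is finite. As $\Xi$ is finite, $M$ is finite, and $\pi(N)$ is compact.
\end{proof}

Now fix a subgroup $H$ with $N\leq H\leq G$. Let
\[W=\bbR^E/\operatorname{span}_\bbR\chi(H),\]
and let $h\colon X\to W$ be the composite of $\beta$ with the projection. It is $H$-invariant. A functional $\lambda\in W^*$ is the same as a vector $(t_a)\in\bbR^E$ with $\sum_at_a\chi_a|_H=0$. By~\eqref{eq: nu} and Proposition~\ref{prop: action}(3), $\nu$ is an affine function of $h$. Hence $X_R=h^{-1}(P_R)$, where $P_R\subset W$ is defined by the finitely many strict affine inequalities $\nu_b>R$. By Lemma~\ref{lem: mccord} and Proposition~\ref{prop: contractible}, the poset $\calX(P_R)$ is contractible.

\begin{prop}\label{prop: finite}
If $Q\subset W$ is bounded, then $\calX(Q)$ is a finite proper smooth $H$-CW-complex. In particular, hypothesis (1) of Proposition~\ref{prop: morse} holds.
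\end{prop}

\begin{proof}
The map $\nu$ is bounded on $h^{-1}(Q)$, and on a cube $(x,J)$ it is smallest at $x$. So the cubes $(x,J)\in\calX(Q)$ have bounded dimension, and the points $h(x)$ lie in a bounded set. The image of $\bbZ^E$ in $W$ is discrete, and $\chi(H)$ has finite index in the kernel of $\bbZ^E\to W$. Thus $\beta(x)$ takes finitely many values modulo $\chi(H)$. By Proposition~\ref{prop: action}(2) there are finitely many $H$-orbits of such vertices $x$, hence of cubes in $\calX(Q)$, and hence of chains of such cubes. An element preserving a chain preserves each of its members. Its stabilizer is compact and open by Proposition~\ref{prop: action}(1).
\end{proof}

\subsection{Connectivity of the descending links}\label{subsec: links}

\begin{defn}
For $n\geq0$ we call $H$ \emph{$n$-tame} if every non-trivial relation
\[\sum_{\xi\in\Xi}t_\xi\,\chi_\xi|_H=0\qquad\text{with all }t_\xi\geq0\]
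has more than $n$ non-zero coefficients.
\end{defn}

\begin{remark}\label{rem: gordan}
By Gordan's theorem, finitely many linear forms on a real vector space satisfy no non-trivial non-negative relation if and only if they are all positive on some vector. In the span of $\chi(H)$, such a vector can be perturbed and scaled to lie in $\chi(H)$. By Proposition~\ref{prop: action}(4), $H$ is therefore $n$-tame if and only if, for every set of at most $n$ exceptional ends, some element of $H$ attracts at all of them.
\end{remark}

Let $\sigma=(x,J)$ be a cube. The vertices of $\lk(\sigma)$ are \emph{moves} of two kinds.
\begin{itemize}
\item A \emph{split} of type $a\in E$ is a piece $p\in x\setminus J$ of type $a$. Its \emph{support} is $\{p\}$, and its direction is the image of $e_a$ in $W$.
\item A \emph{merge} of type $a\in E$ is a piece of type $a$ whose children lie in $x\setminus J$. Its \emph{support} is the set of these children, and its direction is the image of $-e_a$.
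\end{itemize}
A set of moves spans a simplex if and only if the supports are pairwise disjoint. The corresponding cube is $(x',J')$, where $x'$ arises from $x$ by performing the merges and $J'$ is the union of $J$ with the given moves. So $\lk(\sigma)$ is a flag complex. If the types in a subset of $x\setminus J$ match those of the children of a ball $B$, then this subset supports a merge of the type of $B$. Indeed, we may represent its pieces by maps defined on the children of $B$ and take the union of these maps.

\begin{prop}\label{prop: links}
Let $H$ be $n$-tame. There is an $R$ such that $(\calX(Q),\calX(o))$ is $n$-connected whenever $o\in Q\subset P_R$ and $Q$ is an intersection of finitely many open affine half-spaces.
\end{prop}

\begin{proof}
Put $m=n+1$ and $R=(d+1)(n+|E|)+dm(dm^2+1)$. We verify hypothesis (2) of Proposition~\ref{prop: morse}. Let $\sigma=(x,J)\in\calX(P_R)$ with $|J|\leq n+|E|$, and let $\lambda=(t_a)\neq0$ be constant on $h(\sigma)$. The flag complex $\lk_\lambda(\sigma)$ is spanned by the splits of the types $a$ with $t_a<0$ and the merges of the types $a$ with $t_a>0$.

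Each coordinate of $\nu$ varies by at most $d|J|$ on $\sigma$. So $x\setminus J$ has more than $dm(dm^2+1)$ pieces of each abundant type. Moreover, $t_a=0$ for all types $a$ that occur in $J$. So $p_\xi(x)\in x\setminus J$ whenever $t_\xi\neq0$.

\emph{Case 1: $t_a\neq0$ for some abundant $a\in E$.} A move of type $a$ needs at most $d$ pieces, all of abundant type. We can therefore find $m(dm^2+1)$ moves of type $a$ in $\lk_\lambda(\sigma)$ with pairwise disjoint supports. Divide them into sets $V_1,\dots,V_m$ of size $dm^2+1$. The supports of any $m^2$ moves cover at most $dm^2$ pieces, so they miss the support of some member of each $V_i$. By Lemma~\ref{lem: flag}, $\lk_\lambda(\sigma)$ is $(n-1)$-connected.

\emph{Case 2: $\lambda$ is supported on $\Xi$, and some $t_\xi$ is negative.} A move whose support contains $p_\xi(x)$ has type $\xi$. The only such move in $\lk_\lambda(\sigma)$ is the split of $p_\xi(x)$. This vertex is a cone point of $\lk_\lambda(\sigma)$.

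\emph{Case 3: $\lambda$ is supported on $\Xi$, and all $t_\xi$ are non-negative.} By tameness there are distinct $\xi_1,\dots,\xi_m$ with $t_{\xi_i}>0$. Let $V_i$ be the set of merges of type $\xi_i$. The supports of any $m^2$ moves outside $V_i$ avoid $p_{\xi_i}(x)$, and leave at least $d$ pieces of each abundant type in $x\setminus J$ uncovered. So these moves have a common neighbour in $V_i$, and Lemma~\ref{lem: flag} applies again.
\end{proof}

\begin{cor}\label{cor: positive}
If $H$ is $n$-tame, then $H$ is of type $F_n$.
\end{cor}

\begin{proof}
Take $Q=P_R$ and any $o\in P_R$. Since $\calX(P_R)$ is contractible, $\calX(o)$ is $(n-1)$-connected. Now apply Proposition~\ref{prop: finite} and Lemma~\ref{lem: models}(1).
\end{proof}

\begin{prop}\label{prop: negative}
If $H$ is not $n$-tame, then $H$ is not of type $FP_n$ over $\bbQ$.
\end{prop}

\begin{proof}
Choose a relation $\sum_{\xi\in\Sigma}t_\xi\chi_\xi|_H=0$ with all $t_\xi>0$, where $\Sigma\subset\Xi$ is non-empty and of least possible size $m$. Then $m\leq n$ and $H$ is $(m-1)$-tame. Let $\lambda\in W^*$ be the corresponding functional. Let $R$ be given by Proposition~\ref{prop: links} for $m-1$, fix $o\in P_R$, and put $Q_s=P_R\cap\{\lambda<s\}$. Homology is taken with rational coefficients.

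Suppose that $H$ is of type $FP_m$ over $\bbQ$. The finite complex $\calX(o)$ is $(m-2)$-connected, so $\widetilde H_{m-1}(\calX(o))$ is finitely generated by Lemma~\ref{lem: schanuel}. The contractible complex $\calX(P_R)$ is the increasing union of the invariant subcomplexes $\calX(Q_s)$. Hence the map $\widetilde H_{m-1}(\calX(o))\to\widetilde H_{m-1}(\calX(Q_s))$ is zero for large $s$. It is also surjective, by Proposition~\ref{prop: links}. With Lemma~\ref{lem: mccord} we obtain
\begin{equation}\label{eq: vanishing}
\widetilde H_{m-1}(h^{-1}(Q_s))=0\qquad\text{for all large }s.
\end{equation}

We construct a cycle that contradicts this. Choose a partition $x$ so fine that $s=\lambda(h(x))$ is in the range of~\eqref{eq: vanishing} and $\nu_b(x)>R+2dm$ for all abundant $b$. For each $\xi\in\Sigma$ choose two merges of type $\xi$ at $x$, in such a way that no piece of abundant type is used twice. The two merges are different pieces, because $\delta(e_\xi)\neq0$. Selecting one merge for each $\xi$ gives an $m$-cube. These $2^m$ cubes form a disc $D\cong[-1,1]^m$ with centre $x$. We have $D\subset X_R$, and $\lambda\circ h<s$ on $D\setminus\{x\}$. So $\partial D\subset h^{-1}(Q_s)$.

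Let $\calT_\xi$ be the graph whose vertices are the pieces of type $\xi$, each joined to its child of type $\xi$. The sufficiently remote descendants of type $\xi$ of any such piece are balls around $\xi$. So $\calT_\xi$ is connected, and the depth of these balls extends to a function on $\calT_\xi$ that increases by one from parent to child. Each vertex has only one neighbour of greater depth. Hence $\calT_\xi$ is a tree.

The maps $p_\xi$ extend to a cubical map $p\colon X\to\Pi=\prod_{\xi\in\Sigma}\calT_\xi$. Up to a constant, $\beta_\xi$ is the depth of $p_\xi$, since both change in the same way along edges. So $\lambda\circ h$ factors through $p$, and $p$ maps $h^{-1}(Q_s)$ into $\Pi\setminus\{z\}$, where $z=p(x)$. Since $\Pi$ is contractible,
\[\widetilde H_{m-1}(\Pi\setminus\{z\})\cong H_m(\Pi,\Pi\setminus\{z\})\cong\widetilde H_{m-1}(\lk(z)).\]
The map $p$ embeds $D$ as a product of paths of length two. So the class of $p(\partial D)$ corresponds to an embedded $(m-1)$-sphere in the $(m-1)$-dimensional complex $\lk(z)$, and is non-zero. This contradicts~\eqref{eq: vanishing}.
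\end{proof}

\subsection{Conclusion of the proofs of Theorems~\ref{thm: main} and~\ref{thm: subgroups}}\label{subsec: conclusion}

We begin with Theorem~\ref{thm: subgroups}. By Proposition~\ref{prop: reduction}, $\Xi$ is finite and $G^0=\calA(S')\times K$ with $S'$ reduced and $K$ compact. If $S'$ lives on the empty set, then $H$ is compact and $\Xi$ is empty, so all three statements hold. Otherwise the projection $H'$ of $H$ to $\calA(S')$ is closed and contains the commutator subgroup. By Proposition~\ref{prop: commutator}, $H'$ is cocompact in the open subgroup $H'N$. By Proposition~\ref{prop: qi}, the groups $H$ and $H'N$ have the same finiteness properties. They also attract at the same sets of exceptional ends, since $\chi(H'N)=\chi(H')$. The theorem now follows from Remark~\ref{rem: gordan}, Corollary~\ref{cor: positive} and Proposition~\ref{prop: negative}, applied to $H'N$.

In Theorem~\ref{thm: main}, (1) implies (2), and (2) implies compact generation. By Proposition~\ref{prop: generation}, each of the three conditions thus forces $S$ to be essentially finite. In that case $G^0$ is an open subgroup of finite index in $G$. If an element of $G$ attracts at certain ends, then so does a positive power of it lying in $G^0$. The equivalence follows from Proposition~\ref{prop: qi} and Theorem~\ref{thm: subgroups} with $H=G^0$. The statement on type $F_\infty$ follows from the finiteness of $\Xi$ and Lemma~\ref{lem: models}(2).\qed

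\subsection{Proofs of the corollaries}\label{subsec: corollaries}

\begin{proof}[Proof of Corollary~\ref{cor: minimal}]
Without finite orbits there are no exceptional ends. So the first statement follows from Proposition~\ref{prop: generation}, Theorem~\ref{thm: subgroups} and Lemma~\ref{lem: models}(2). If $G$ is non-compact and acts minimally, then there is neither a finite orbit nor a rigid ball. The second statement is then Theorem~\ref{thm: main} for $n=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: tits}]
(1) Both groups contain $L$, which has finitely many orbits of oriented edges. So there are finitely many types, and $\Xi$ is finite and $L$-invariant. If $|\Xi|\geq2$, then the convex hull of $\Xi$ is an invariant subtree. By cocompactness $T$ lies in a bounded neighbourhood of it, so $\partial T=\Xi$. This is impossible, since there are no isolated ends. If $\Xi=\{\xi\}$, then $L$ fixes $\xi$. Two distinct balls around $\xi$ lie in one $L$-orbit, so some element of $L$ attracts at $\xi$. In either remaining case Theorem~\ref{thm: main} gives type $F_\infty$.

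(2) A group without hyperbolic elements fixes a point of $T$ or preserves the horoballs at an end. Otherwise the union of the axes of its hyperbolic elements is an invariant subtree~\cite{tits}. So every edge of $T$ lies on the axis of an element of $L$, and every ball contains a periodic end. By Lemma~\ref{lem: rigid} no ball is rigid, and by Proposition~\ref{prop: generation} there are finitely many types. Each vertex of degree at least three is the top vertex of the convex hull of a ball. So $L$ has finitely many orbits of such vertices. As $T$ is locally finite and every other vertex lies on an unbranched segment between two of them, $L$ acts cocompactly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: lengths}]
Let the root of $T$ have $n$ children labelled $a$, and generate the rest of the tree by the rules
\[a\to a\,b,\qquad b\to b\,b\,c,\qquad c\to b\,b\,c\,c\,c,\]
which list the labels of the children of a vertex. The boundary is a Cantor set, and the group of rooted automorphisms is infinite. Different labels have different numbers of children, so below the root the labels are the types. The types $b$ and $c$ are abundant, and the $n$ rays labelled $a$ give the exceptional ends $\xi_1,\dots,\xi_n$. For the reduced structure,
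\[\delta(e_{\xi_i})=e_b,\qquad\delta(e_b)=e_b+e_c,\qquad\delta(e_c)=2e_b+2e_c.\]
By Proposition~\ref{prop: action}(3), the vectors $(\chi_{\xi_i}(g))_i$ with $g\in G^0$ are exactly the integer vectors with sum zero. So an element can attract at any $n-1$ of the ends $\xi_i$, but not at all of them. Now apply Theorem~\ref{thm: main}.
\end{proof}

\begin{remark}
Give the root in the last proof one more child, labelled $a'$, with the rule $a'\to a'\,c$. This adds an exceptional end $\xi'$, and the constraint becomes $\chi_{\xi_1}+\dots+\chi_{\xi_n}=\chi_{\xi'}$. The almost automorphism group of the new tree is of type $F_\infty$. So the finiteness length is not determined by the number of exceptional ends.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aaf} S.~Audino, D.~R.~Aydel and D.~S.~Farley, \emph{Quasiautomorphism groups of type $F_\infty$}, Algebr. Geom. Topol. \textbf{18} (2018), 2339--2369.

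\bibitem{bf} J.~Belk and B.~Forrest, \emph{Rearrangement groups of fractals}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4509--4552.

\bibitem{bb} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{bg} R.~Bieri and J.~R.~J.~Groves, \emph{Metabelian groups of type $(FP)_\infty$ are virtually of type $(FP)$}, Proc. London Math. Soc. (3) \textbf{45} (1982), 365--384.

\bibitem{bjorner} A.~Bj\"orner, \emph{Topological methods}, Handbook of combinatorics, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{bs} L.~Bonn and R.~Sauer, \emph{On homological properties of the Schlichting completion}, arXiv:2406.12740.

\bibitem{brown} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{bkw} K.-U.~Bux, R.~K\"ohl and S.~Witzel, \emph{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the rank theorem}, Ann. of Math. (2) \textbf{177} (2013), 311--366.

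\bibitem{ccc} I.~Castellano and G.~Corob Cook, \emph{Finiteness properties of totally disconnected locally compact groups}, J. Algebra \textbf{543} (2020), 54--97.

\bibitem{cw} I.~Castellano and Th.~Weigel, \emph{Rational discrete cohomology for totally disconnected locally compact groups}, J. Algebra \textbf{453} (2016), 101--159.

\bibitem{ch} Y.~Cornulier and P.~de la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics \textbf{25}, European Mathematical Society, Z\"urich, 2016.

\bibitem{farley} D.~S.~Farley, \emph{Actions of picture groups on CAT(0) cubical complexes}, Geom. Dedicata \textbf{110} (2005), 221--242.

\bibitem{fh} D.~S.~Farley and B.~Hughes, \emph{Finiteness properties of some groups of local similarities}, Proc. Edinb. Math. Soc. (2) \textbf{58} (2015), 379--402.

\bibitem{glu} A.~Genevois, A.~Lonjou and C.~Urech, \emph{Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes}, arXiv:2110.14605.

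\bibitem{hughes} B.~Hughes, \emph{Local similarities and the Haagerup property}, with an appendix by D.~S.~Farley, Groups Geom. Dyn. \textbf{3} (2009), 299--315.

\bibitem{boudec} A.~Le Boudec, \emph{Compact presentability of tree almost automorphism groups}, Ann. Inst. Fourier \textbf{67} (2017), 329--365.

\bibitem{lederle} W.~Lederle, \emph{Coloured Neretin groups}, Groups Geom. Dyn. \textbf{13} (2019), 467--510; arXiv:1701.03027.

\bibitem{matui} H.~Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. \textbf{705} (2015), 35--84.

\bibitem{mccord} M.~C.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

\bibitem{st} R.~Sauer and W.~Thumann, \emph{Topological models of finite type for tree almost automorphism groups}, Int. Math. Res. Not. IMRN (2017), 7292--7320; arXiv:1510.05554.

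\bibitem{swz} R.~Skipper, S.~Witzel and M.~C.~B.~Zaremsky, \emph{Simple groups separated by finiteness properties}, Invent. Math. \textbf{215} (2019), 713--740.

\bibitem{stein} M.~Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. \textbf{332} (1992), 477--514.

\bibitem{tits} J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, Essays on topology and related topics, Springer, New York, 1970, 188--211.

\bibitem{zaremsky} M.~C.~B.~Zaremsky, \emph{The BNSR-invariants of the Houghton groups, concluded}, arXiv:1808.00634.

\end{thebibliography}

\end{document}
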